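\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\re}{Re}

\title[Minimal error of multifactor approximations]{The minimal error of multifactor approximations of Stochastic Volterra Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H35 60G22 41A25 45D05}
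\keywords{Stochastic Volterra Equation, Strong error, Exponential sums, Lower bounds, Fractional kernel}

\begin{document}

\begin{abstract}
We determine the exact asymptotics of the smallest strong error that can be reached when the completely monotone kernel of a Stochastic Volterra Equation (SVE) is replaced by a sum of $n$ exponentials. First, we show that the best $L^2(0,T)$ error on the rough kernel with Hurst parameter $H$ is equivalent to $CT^Hn^{1/4-H/2}e^{-\pi\sqrt{2Hn}}$, with an explicit constant $C$. The same holds for every kernel whose measure has a power tail. Positive weights and exponents reach this error, and signed weights or complex exponents do not improve it. Second, we prove that the minimal strong error has exactly this order for every $d$-dimensional SVE with Lipschitz coefficients and nonzero initial diffusion. We identify its constant when the coefficients are of class $\mathcal C^1$.
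\end{abstract}

\maketitle

\section{Introduction}

The solution of a Stochastic Volterra Equation (SVE) is in general not a Markov process, which makes it costly to simulate. A standard remedy, going back to Carmona and Coutin~\cite{CC} and developed for rough volatility by Abi Jaber and El Euch~\cite{AE}, is to replace the kernel by a sum of $n$ exponentials. The SVE then becomes a Stochastic Differential Equation (SDE) with $n$ factors. Alfonsi and Kebaier~\cite{AK} bounded the resulting strong error by the $L^2$ distance between the kernels. For the rough kernel $t^{H-1/2}/\Gamma(H+1/2)$, they deduced root mean square errors of order almost $n^{-H}$. Harms~\cite{Ha} obtained arbitrary polynomial rates for fractional Brownian motion, and Bayer and Breneis~\cite{BB1} reached $\exp(-1.064\sqrt{(1-2H/3)Hn})$; see~\cite{BB2} for the $L^1$ norm and the weak error. Recently, Corneille et al.~\cite{CKP} proved bounds of the form $e^{-a\sqrt n}$, including in H\"older norms, by sinc quadrature. Related questions in discrete time are studied by Song~\cite{So}. These results on SVEs are upper bounds for particular quadrature rules. To our knowledge, the best possible error was not known.

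Here we compute this error asymptotically. Consider
\begin{equation}\label{SVE}
X_t=x_0+\int_0^tG(t-s)b(X_s)ds+\int_0^tG(t-s)\sigma(X_s)dW_s,\qquad G(t)=\int_{\R_+}e^{-\rho t}\lambda(d\rho),
\end{equation}
where $\lambda$ has a density equivalent to $\kappa\rho^{-H-1/2}$ at infinity, and set
\begin{equation}\label{eps}
\ell=\pi\sqrt{2Hn},\qquad \eps_n=2\kappa\sqrt{\frac{\pi\ell}{H}}\Big(\frac{\pi eT}{\ell}\Big)^He^{-\ell}.
\end{equation}
Theorem~\ref{thm_kernel} states that the distance in $L^2(0,T)$ from $G$ to the sums of $n$ exponentials is $(1+o(1))\eps_n$. Theorem~\ref{thm_main}, our main result, states that if $\sigma(x_0)\ne0$, the minimal strong error is of exact order $\eps_n$ for Lipschitz coefficients, and is $(\Gamma_T+o(1))\eps_n$ for $\mathcal C^1$ coefficients, with $\Gamma_T$ given by~\eqref{Gamma}. In particular, the optimal constant in front of $\sqrt{Hn}$ in the exponent is $\pi\sqrt2\approx4.44$.

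Section~\ref{Sec_GF} gives the framework and a converse to the stability estimate of~\cite{AK}. Sections~\ref{Sec_Up} and~\ref{Sec_Low} prove the upper and lower bounds on the kernel. Their conclusion is a counterpart, for exponential sums on a bounded interval, of Stahl's theorem~\cite{St} on the rational approximation of $x^\alpha$. They use several known ideas. The reduction of optimal quadrature in Hardy spaces to squared Blaschke products is classical, see Andersson~\cite{An} and Andersson and Bojanov~\cite{AB}. Linearly tapered densities of nodes are discussed by Trefethen et al.~\cite{TNW}. Entire multipliers are built by discretizing a density of zeros, as in Beurling--Malliavin theory~\cite{Ko}. Section~\ref{Sec_Strong} transfers the result to the SVE. The linear equation that appears there is of the type found for the Euler scheme by Fukasawa and Ugai~\cite{FU} and Nualart and Saikia~\cite{NS}. Section~\ref{Sec_More} treats the rough kernel and the matrix kernels of~\cite{AK}.

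\section{Framework and preliminary estimates}\label{Sec_GF}

We fix $T>0$, $x_0\in\R^d$, a Brownian motion $W$ in $\R^d$, and globally Lipschitz functions $b:\R^d\to\R^d$ and $\sigma:\R^d\to\cM_d(\R)$. Matrices carry the Frobenius norm, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. The measure $\lambda$ is nonnegative and finite on compact sets. We assume that there are $K,\kappa,H>0$ such that
\begin{equation}\tag{H1}\label{H1}
\lambda(d\rho)=\varphi(\rho)d\rho\ \text{ on }[K,\infty),\qquad \varphi(\rho)\underset{\rho\to\infty}{\sim}\kappa\rho^{-H-1/2}.
\end{equation}
We enlarge $K$ so that $\kappa/2\le\rho^{H+1/2}\varphi(\rho)\le2\kappa$ on $[K,\infty)$. Minkowski's inequality gives $G\in L^2(0,T)$. Throughout, $n$ is large, and $c,C$ are positive constants independent of $n$ that may vary from line to line.

Let $\sigma_0=b$, let $\sigma_1,\dots,\sigma_d$ be the columns of $\sigma$, and put $\bs=(\sigma_0,\dots,\sigma_d)$ and $W^0_t=t$. For $g\in L^2(0,T)$ and a progressive process $\eta=(\eta^0,\dots,\eta^d)$, we write $(g\star\eta)_t=\sum_{k=0}^d\int_0^tg(t-s)\eta^k_sdW^k_s$. The Burkholder--Davis--Gundy and Minkowski inequalities give, for $p\ge2$ and $a\ge0$,
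\begin{equation}\label{BDG}
\sup_{t\le T}e^{-at}\|(g\star\eta)_t\|_p\le C_p\Big(\int_0^Te^{-2at}g(t)^2dt\Big)^{1/2}\sup_{t\le T}e^{-at}\|\eta_t\|_p.
\end{equation}
The integral tends to $0$ as $a\to\infty$. Hence, for any $\hat G\in L^2(0,T)$, the equation $\hat X=x_0+\hat G\star\bs(\hat X)$ has a unique solution with bounded moments. Since translations are continuous in $L^2$, the maps $t\mapsto(g\star\eta)_t\in L^p(\Omega)$ are equicontinuous when $g$ is fixed and $\sup_t\|\eta_t\|_p$ stays bounded. The strong error is
$$\err(\hat G)=\sup_{t\in[0,T]}\E[|\hat X_t-X_t|^2]^{1/2}.$$

We consider two classes of approximating kernels,
$$\cE_n^+=\Big\{\sum_{i=1}^n\alpha_ie^{-\rho_it}:\alpha_i,\rho_i\ge0\Big\}\ \subset\ \cE_n=\Big\{\alpha^\top e^{-t\Theta}\alpha':\alpha,\alpha'\in\R^n,\ \Theta\in\cM_n(\R)\Big\}.$$
The first one is that of~\cite{AK}. The second one allows signed weights and complex or repeated exponents. For $\hat G\in\cE_n$, we have $\hat X=x_0+\sum_i\alpha_iX^i$, where the $n$ factors solve the SDE
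\begin{equation}\label{lift}
dX^i_t=-\sum_j\Theta_{ij}X^j_tdt+\alpha'_i\big(b(\hat X_t)dt+\sigma(\hat X_t)dW_t\big),\qquad X^i_0=0.
\end{equation}
The first part of the next proposition is essentially \cite[Theorem 3.1]{AK}. The second part is its converse.

\begin{prop}\label{prop_stab}
Let $p\ge2$. There are $c,C>0$ such that the following holds for all $\hat G\in L^2(0,T)$, with $\Delta=\hat G-G$.
\begin{enumerate}
\item If $\|\Delta\|_{L^2(0,T)}\le c$, then $\sup_{t\le T}\|\hat X_t-X_t\|_p\le C\|\Delta\|_{L^2(0,T)}$.
\item If $\sigma(x_0)\ne0$ and $\err(\hat G)\le c$, then $\|\Delta\|_{L^2(0,T)}\le C\err(\hat G)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Write $\hat X-X=\Delta\star\bs(X)+\hat G\star(\bs(\hat X)-\bs(X))$ and apply~\eqref{BDG}. For $a$ large and $c$ small, the last term is absorbed by the left-hand side.

(2) Writing now $\hat X-X=\Delta\star\bs(\hat X)+G\star(\bs(\hat X)-\bs(X))$, we get $\|(\Delta\star\bs(\hat X))_t\|_2\le C\err(\hat G)$. For $c$ and $\delta$ small, we have $\|b(\hat X_s)\|_2\le C$ on $[0,T]$ and $\|\sigma(\hat X_s)\|_2\ge\|\sigma(x_0)\|/2$ on $[0,\delta]$. With $t'=(t-\delta)_+$, the It\^o isometry then gives
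$$\|\Delta\|_{L^2(t',t)}\le C\err(\hat G)+C\|\Delta\|_{L^1(0,t)}\le C\big(\err(\hat G)+\|\Delta\|_{L^2(0,t')}+\sqrt\delta\|\Delta\|_{L^2(t',t)}\big),$$
where $C$ does not depend on $\delta$. We choose $\delta$ with $C\sqrt\delta\le1/2$ and take successively $t=\delta,2\delta,\dots,T$.
\end{proof}

We recall some classical facts. The Hardy space $\cH^2$ of the right half-plane consists of the Laplace transforms $F(z)=\int_0^\infty e^{-zt}f(t)dt$ with $f\in L^2(\R_+)$. Its norm is given by $\|F\|^2=\frac1{2\pi}\int_\R|F(iy)|^2dy=\int_0^\infty|f|^2$. A bounded holomorphic function with square integrable boundary values belongs to $\cH^2$. We write $\cH^2_\tau$ for the subspace where $f$ is supported in $[0,\tau]$. By the Paley--Wiener theorem, $F\in\cH^2_\tau$ if and only if $F\in L^2(i\R)$ and $e^{\tau z/2}F(z)$ is entire of exponential type at most $\tau/2$. For a nonnegative measure $\mu$ on $(0,\infty)$, the Cauchy--Schwarz inequality gives
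\begin{equation}\label{CS}
\int|F|d\mu\le\|F\|\,\cI(\mu)^{1/2},\qquad \cI(\mu):=\int_0^\infty\Big(\int e^{-xt}\mu(dx)\Big)^2dt=\iint\frac{\mu(dx)\mu(dy)}{x+y}.
\end{equation}

Both bounds on the kernel rely on the change of variables $\rho(w)=R(w-1/w)$, $w=\cosh u$, where $R>0$ is a parameter. We will use the identity
\begin{equation}\label{tanh}
\frac{\cosh u-\cosh v}{\cosh u+\cosh v}=\tanh\frac{u-v}2\,\tanh\frac{u+v}2
\end{equation}
and the function $\mathsf g(u)=-\log\tanh^2(u/2)$. The Fourier transforms of $\mathsf g$, $\sech^2$ and $\sech$ are respectively $\frac{2\pi}y\tanh\frac{\pi y}2$, $\pi y/\sinh\frac{\pi y}2$ and $\pi\sech\frac{\pi y}2$. Therefore
\begin{equation}\label{green}
\int_\R\mathsf g=\pi^2,\qquad \mathsf g*\sech^2=2\pi\sech.
\end{equation}

\section{Upper bound for the kernel approximation}\label{Sec_Up}

We first reduce the problem to the choice of a Blaschke product, and then exhibit a good one. Given $R>0$, let $\gamma(w)=e^{RT/w}(w+1)^2/(w^2+1)$. Let $\mu$ be the image of $\lambda$ under $\rho^{-1}:\R_+\to[1,\infty)$, multiplied by $\gamma$. By~\eqref{H1}, $\int w^{-1/2}\mu(dw)<\infty$, so $\cI(\mu)<\infty$.

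\begin{lemma}\label{lem_quad}
\begin{enumerate}
\item For $F\in\cH^2_T$, the function $\tilde F=(F\circ\rho)/\gamma$ belongs to $\cH^2$, and $\|\tilde F\|^2\le\|F\|^2/R$.
\item There is $\hat G\in\cE_n^+$ such that $\|G-\hat G\|^2_{L^2(0,T)}\le\cI(B^2\mu)/R$ for every product $B(w)=\prod_{i=1}^n\frac{w-a_i}{w+a_i}$ with $a_i>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $\re w>0$ and $t\in[0,T]$, we have $|e^{-t\rho(w)}|\le|e^{RT/w}|\le|\gamma(w)|$, so $\tilde F$ is bounded. On the boundary, $\rho(iy)=iR(y+1/y)$ and $|\gamma(iy)|=(y^2+1)/|y^2-1|$. Both are invariant under $y\mapsto1/y$, and thus
$$\int_\R|\tilde F(iy)|^2dy=\int_{|y|>1}|F(\rho(iy))|^2\,\frac{y^2-1}{y^2+1}\,(1-y^{-2})dy\le\frac1R\int_\R|F(iy)|^2dy.$$

(2) We minimize $\cI(B^2\mu)$ over $(a_i)\in[0,\infty]^n$, a factor of $B^2$ being $1$ when $a_i\in\{0,\infty\}$. A minimizer exists by dominated convergence, and clearly lies in $(0,\infty)^n$. Its coordinates are distinct. Indeed, if we split a double zero $a$ into $ae^{\pm s}$, the corresponding factor of $B^2$ becomes $\big(\frac{w^2+a^2-2aw\cosh s}{w^2+a^2+2aw\cosh s}\big)^2$. Its derivative with respect to $\cosh s$ is bounded, and is negative at $s=0$ for $w\ne a$.

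We differentiate $\cI(B^2\mu)$ with respect to $a=a_i$ and use
$$\frac2{x+y}\Big(\frac x{x^2-a^2}+\frac y{y^2-a^2}\Big)=\frac1{(x-a)(y+a)}+\frac1{(x+a)(y-a)}.$$
This gives $\int\frac{B^2}{w-a_i}d\mu\int\frac{B^2}{w+a_i}d\mu=0$. Hence $\int\frac{B^2}{w-a_i}d\mu=0$, and in particular $a_i>1$. We set
$$m_i=\int\frac{B(w)^2\mu(dw)}{B'(a_i)^2(w-a_i)^2}>0,\qquad \hat G(t)=\sum_{i=1}^n\frac{m_i}{\gamma(a_i)}e^{-\rho(a_i)t}.$$
Let $f\in L^2(0,T)$ have Laplace transform $F$. Separating the principal parts, we write
$$\frac{\tilde F(w)}{B(w)^2}=F_0(w)+\sum_{i=1}^n\Big(\frac{\tilde F(a_i)}{B'(a_i)^2(w-a_i)^2}+\frac{c_i}{w-a_i}\Big),\qquad F_0\in\cH^2.$$
The sum is orthogonal to $\cH^2$ in $L^2(i\R)$ and $|B|=1$ on $i\R$, so $\|F_0\|\le\|\tilde F\|$. Finally,
$$\int_0^Tf(G-\hat G)=\int\tilde Fd\mu-\sum_im_i\tilde F(a_i)=\int F_0B^2d\mu,$$
and we conclude by~\eqref{CS} and the first part.
\end{proof}

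We now choose $B$. Let $A=\log n$, and define $L>0$ by $HL^2/2+\ell=\pi^2n$, so that $HL=\ell-H+o(1)$. We set
$$\nu(u)=\pi^{-2}\big(H(L-|u|)_++\ell\sech^2u\big),\qquad N(u)=\int_0^u\nu.$$
Then $N$ is an odd bijection from $\R$ onto $(-n,n)$, and we take $a_i=\cosh N^{-1}(i-1/2)$.

\begin{lemma}\label{lem_trial}
For $u\ge0$, we have
\begin{equation}\label{Bsq}
B(\cosh u)^2=\omega(u)\exp\Big(-H(L-u)_+-\frac{2\ell}{\pi\cosh u}+O\big(e^{-u}+e^{-|u-L|}\big)\Big),
\end{equation}
where $\omega(u)=4\cos^2(\pi N(u))+o(1)$ uniformly on $[0,L-A]$, and $\omega\le CA^2$ on $[L-A,\infty)$.
\end{lemma}
\begin{proof}
By~\eqref{green} and the exponential decay of $\mathsf g$, the function $-\mathsf g*\nu$ has the form of the exponent in~\eqref{Bsq}. We therefore define $\omega(u)=B(\cosh u)^2e^{\mathsf g*\nu(u)}$. With $\psi(s)=s-\lfloor s+1/2\rfloor$, identity~\eqref{tanh} gives
$$\log\omega(u)=\int_{-n}^n\mathsf g(u-N^{-1}(s))ds-\sum_{s\in\mathbb Z+\frac12,\,|s|<n}\mathsf g(u-N^{-1}(s))=\int_\R\mathsf g(u-v)\,d\psi(N(v)).$$
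The function $s\mapsto\mathsf g(u-N^{-1}(s))$ is nonnegative, increasing before $N(u)$ and decreasing after. Comparing the sum with the integral on each side, we see that $\log\omega(u)$ is at most the integral of this function over an interval of length at most $1$ containing $N(u)$. If $u\ge L-A$, then $\nu\le CA$ on $[u-1,u+1]$, so $|N^{-1}(s)-u|\ge|s-N(u)|/(CA)$ on that interval. This gives $\log\omega(u)\le2\log A+C$.

On $[-L+A/2,L-A/2]$, we have $\nu\ge cA$ and $|\nu'|\le3\nu$. Let $I$ be a subinterval, let $k\ge0$ be monotone on $I$, and let $\chi$ be bounded and $1$-periodic with mean zero. The primitive of $\nu\chi(N)$ is bounded, so an integration by parts gives
\begin{equation}\label{osc}
\Big|\int_Ik(v)\chi(N(v))dv\Big|\le\frac{C_\chi}A\Big(\sup_Ik+\int_Ik\Big).
\end{equation}
Now let $u\in[0,L-A]$. We put $J=\lfloor\nu(u)/\sqrt A\rfloor$ and $v_\pm=N^{-1}(\lfloor N(u)\rfloor\pm J)$. Uniformly in $u$, we have $J\to\infty$ and $|v_\pm-u|\sim A^{-1/2}$. Since $\psi(N(v_\pm))=0$, the complement of $[v_-,v_+]$ contributes $\int\mathsf g'(u-v)\psi(N(v))dv$ to $\log\omega(u)$. The part of this integral where $|v-u|>A/2$ is bounded by $\mathsf g(A/2)$, and the rest is $O(A^{-1/2})$ by~\eqref{osc}.

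On $[v_-,v_+]$, the function $v\mapsto\mathsf g(u-v)+2\log|N(v)-N(u)|$ has a bounded Lipschitz constant. Indeed, $\mathsf g(x)+2\log|x|$ is smooth, and $\frac{N(v)-N(u)}{v-u}=\int_0^1\nu(u+s(v-u))ds$ has a logarithmic derivative bounded by $3$. This function thus contributes $O(A^{-1/2})$. With $\theta=N(u)-\lfloor N(u)\rfloor$, what remains is
$$2\sum_{k=1}^J\log\big|(k-\tfrac12)^2-\theta^2\big|-2\int_{-J}^J\log|s-\theta|ds=\log(4\cos^2\pi\theta)+o(1),$$
by Euler's product for the cosine and $\prod_{k\le J}(k-\frac12)\sim\sqrt2\,(J/e)^J$.
\end{proof}

\begin{prop}\label{prop_up}
There are $\hat G_n\in\cE_n^+$ such that $\|G-\hat G_n\|_{L^2(0,T)}\le(1+o(1))\eps_n$.
\end{prop}
\begin{proof}
We take $R=2(\ell-\sqrt\ell)/(\pi T)$ and estimate $\cI(B^2\mu)$, noting that $\cI^{1/2}$ is subadditive. By~\eqref{Bsq}, the mass of $B^2\mu$ on $[1,2]$ is at most $C\ell e^{-HL-\sqrt\ell/\pi}$, which is negligible in what follows. For $w=\cosh u\ge2$, \eqref{H1} and~\eqref{Bsq} give
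$$B(w)^2\mu(dw)=\kappa2^HR^{1/2-H}e^{-HL}\sqrt w\,\phi(u)du,$$
where $\phi(u)\le CA^2e^{-H(u-L)_+}$, and $\phi(u)=2+2\cos(2\pi N(u))+o(1)$ uniformly on $[A,L-A]$.

It remains to integrate $\phi(u)\phi(u')$ against $\frac{\sqrt{ww'}}{w+w'}$. This kernel is at most $Ce^{-|u-u'|/2}$, so the complement of $[A,L-A]^2$ contributes $O(A^5)=o(L)$. On this square, the kernel is uniformly equivalent to $\frac12\sech\frac{u-u'}2$, whose integral over $u'\in\R$ is $\pi$. The cosines contribute $O(L/A)$ by~\eqref{osc}. The double integral is therefore $(4\pi+o(1))L$, and Lemma~\ref{lem_quad} gives
$$\|G-\hat G_n\|_{L^2(0,T)}^2\le(1+o(1))\,4\pi L\kappa^2(R/2)^{-2H}e^{-2HL}=(1+o(1))\eps_n^2.\qedhere$$
\end{proof}

\section{Lower bound for the kernel approximation}\label{Sec_Low}

We prove a localized lower bound, which will be needed in Section~\ref{Sec_Strong}.

\begin{prop}\label{prop_low}
Let $\hat G_n\in\cE_n$ and $\Delta_n=\hat G_n-G$. If $\|\Delta_n\|_{L^2(0,T)}=O(\eps_n)$, then $\|\Delta_n\|_{L^2(0,1/n)}\ge(1-o(1))\eps_n$.
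\end{prop}

We work under these assumptions until the end of the proof. Multiplying the kernels by $e^{Kt}$ preserves the class $\cE_n$, the hypothesis and the conclusion. We may thus assume that $\lambda$ is a measure on $[-K,\infty)$ with a density $\varphi$ on $\R_+$, such that $\varphi(x)\ge c(1+x)^{-H-1/2}$ and $\varphi(x)\sim\kappa x^{-H-1/2}$.

Write $\hat G_n=\alpha^\top e^{-t\Theta}\alpha'$, and let $\rho_1,\dots,\rho_n\in\mathbb C$ be the eigenvalues of $\Theta$. We put $r_i=|\rho_i|$ and $r_0=0$. We call $F\in\cH^2_\tau$ \emph{admissible} if $F\ge0$ on $\R$ and $F(z)/\prod_{i=1}^n(z-r_i)^2$ is entire.

\begin{lemma}\label{lem_dual}
If $F\in\cH^2_\tau$ is admissible and $\tau\le T$, then $\int_0^\infty F(x)\varphi(x)dx\le\|F\|\,\|\Delta_n\|_{L^2(0,\tau)}$.
\end{lemma}
\begin{proof}
Let $F^*(z)=F(z)\prod_{i=1}^n(z-\rho_i)(z-\bar\rho_i)/(z-r_i)^2$. Each factor is nonnegative on $\R$, at least $1$ on $\R_+$, and of modulus at most $1$ on $i\R$. By the Paley--Wiener theorem, $F^*$ is the Laplace transform of some $f\in L^2(0,\tau)$ of norm at most $\|F\|$. By the Cayley--Hamilton theorem, $\int f\hat G_n=\alpha^\top F^*(\Theta)\alpha'=0$. Hence $\int_0^\infty F\varphi\le\int F^*d\lambda=\int fG=-\int f\Delta_n$.
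\end{proof}

The key step is to adapt the parameter $R$ to the exponents. With $T'=T-2/n$, we define $R>0$ by
\begin{equation}\label{defR}
\sum_{i=0}^n\frac4{d_i}=T',\qquad d_i=\sqrt{r_i^2+4R^2}.
\end{equation}
Since $r_0=0$, there is a unique solution, and $c\le R\le Cn$. We write $r_i=\rho(\cosh v_i)$ and introduce the even function
$$\beta(u)=\tanh^2\frac u2\,\prod_{i=0}^n\tanh^2\frac{u-v_i}2\,\tanh^2\frac{u+v_i}2.$$
If $w=\cosh u$, $x=\rho(w)$ and $\zeta=\sqrt{x^2+4R^2}=R(w+1/w)$, then~\eqref{tanh} gives
\begin{equation}\label{beta}
\beta(u)=\tanh^2\frac u2\,\prod_{i=0}^n\Big(\frac{x-r_i}{\zeta+d_i}\Big)^2,\qquad \zeta-x=\frac{2R}{\cosh u}.
\end{equation}
The next two lemmas bound $\beta$. The first one uses the whole interval $(0,T)$ and loses a power of $n$. The second one uses only $(0,1/n)$ and has the sharp constant.

\begin{lemma}\label{lem_lowfreq}
We have $\int_0^\infty\beta(u)\exp\big(RT'\sech u-(H+5)u\big)du\le n^Ce^{-\ell}$.
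\end{lemma}
\begin{proof}
Let $m(\tau)=\frac1{2\pi}\big(T'\tau-4\sum_{i=0}^n\arctan(\tau/d_i)\big)$. By~\eqref{defR}, for $\tau>0$,
$$m'(\tau)=\frac2\pi\sum_{i=0}^n\frac{\tau^2}{d_i(d_i^2+\tau^2)}\in\Big(0,\frac T{2\pi}\Big).$$
Thus $m$ is a bijection of $\R_+$, and its inverse $s\mapsto\tau_s$ satisfies $|\tau_s-\tau_{s'}|\ge c|s-s'|$. For $\re\zeta\ge0$, we have
$$q(\zeta):=\frac{T'}2\re\zeta-2\sum_{i=0}^n\log\Big|1+\frac\zeta{d_i}\Big|=\int_0^\infty\log\Big|1+\frac{\zeta^2}{\tau_s^2}\Big|ds.$$
This follows from~\eqref{defR} and the formula $\frac1\pi\int_0^\infty\log(1+\zeta^2/\tau^2)\frac{\tau^2d\tau}{1+\tau^2}=\zeta-\log(1+\zeta)$, which holds for $\re\zeta>0$ and whose real part extends to $i\R$ by continuity.

Consider the even entire function $S(\zeta)=\prod_{k\ge1}(1+\zeta^2/\tau_k^2)$. We claim that, for $y\ge0$,
\begin{equation}\label{S}
c(1+y)^{-2}e^{q(y)}\le S(y)\le e^{q(y)},\qquad |S(iy)|\le C(1+y)e^{q(iy)}.
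\end{equation}
The first two inequalities hold because $s\mapsto\log(1+y^2/\tau_s^2)$ is nonincreasing and its integral over $[0,1]$ is at most $2\log(1+y)+C$. For the third one, $s\mapsto\log|1-y^2/\tau_s^2|$ decreases before $m(y)$ and increases after. With $j=\lfloor m(y)\rfloor$, we get
$$\log|S(iy)|\le q(iy)-\int_j^{j+1}\log|1-y^2/\tau_s^2|ds.$$
On $[j,j+1]$, we have $|1-y^2/\tau_s^2|\ge\frac{|\tau_s-y|}{y+|\tau_s-y|}\ge c\frac{|s-m(y)|}{1+y}$, and~\eqref{S} follows.

Now set $\zeta=\sqrt{z^2+4R^2}$ and define the entire functions
$$F_0(z)=e^{-T'z/2}S(\zeta)\prod_{i=0}^n\Big(\frac{z-r_i}{d_i}\Big)^2,\qquad F(z)=F_0(z)\Big(\frac{1-e^{-z/n}}{z/n}\Big)^2.$$
Let $z=iy$. If $|y|\ge2R$, then $\zeta$ is imaginary and $|z-r_i|=|\zeta+d_i|$, so $|F_0(iy)|\le C(1+|y|)$. If $|y|<2R$, then $0<\zeta\le2R$ and $|z-r_i|^2=d_i^2-\zeta^2$, so~\eqref{defR} gives
$$|F_0(iy)|\le e^{T'\zeta/2}\prod_{i=0}^n\frac{d_i-\zeta}{d_i+\zeta}\le\exp\Big(\frac{T'\zeta}2-\sum_{i=0}^n\frac{2\zeta}{d_i}\Big)=1.$$
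Moreover $|S(\zeta)|\le S(|\zeta|)\le e^{T'|\zeta|/2}$. Therefore $F\in\cH^2_T$ is admissible and $\|F\|\le Cn^2$. For $x=\rho(\cosh u)$, \eqref{beta} and~\eqref{S} give
$$F(x)\varphi(x)\ge c(1+\zeta)^{-H-5}e^{RT'\sech u}\beta(u)/\tanh^2(u/2).$$
Since $1+\zeta\le Cne^u$ and $dx/du\ge R\sinh u\ge c\tanh^2(u/2)$, we conclude by Lemma~\ref{lem_dual}.
\end{proof}

\begin{lemma}\label{lem_highfreq}
With $u_1=6\log n$ and $\Lambda=\ell/H$, we have
$$\int_{u_1}^\Lambda\beta(u)e^{-Hu}du\le(1+o(1))\frac{(R/2)^H\sqrt\Lambda}{\kappa\sqrt\pi}\,\|\Delta_n\|_{L^2(0,1/n)}.$$
\end{lemma}
\begin{proof}
Let $\delta=1/(4n(n+1))$, $h(z)=\int_{n^{-2}e^{-\Lambda}}^{1/(2n)}t^{-1/2}e^{-zt}dt$ and
$$F(z)=h(z)\prod_{i=0}^n\Big(\frac{z-r_i}{z+r_i+n^3}\big(1-e^{-\delta(z+r_i+n^3)}\big)\Big)^2.$$
Then $F\in\cH^2_{1/n}$ is admissible. Since $\delta n^3\ge n/8$, we have $\|F\|\le(1+o(1))\|h\|=(1+o(1))\sqrt\Lambda$. Uniformly in $u\in[u_1,\Lambda]$, the point $x=\rho(\cosh u)$ satisfies $x\sim dx/du\sim Re^u/2$, and hence $cn^6\le x\le Cne^\Lambda$. It follows that $h(x)\sim\sqrt{\pi/x}$ and $x+r_i+n^3\le(1+Cn^{-3})(\zeta+d_i)$. By~\eqref{beta},
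$$F(x)\varphi(x)dx\ge(1-o(1))\kappa\sqrt\pi\,(R/2)^{-H}\beta(u)e^{-Hu}du,$$
and Lemma~\ref{lem_dual} gives the claim.
\end{proof}

We compare these bounds with the integral of $\log\beta$, which only depends on $n$. Jensen's inequality would lose a factor $2$, the ratio of the arithmetic and geometric means of $\cos^2$. The next lemma recovers it, in the spirit of the bound on $L^2$ Widom factors of Alpan and Zinchenko~\cite{AZ}. We introduce the probability density $p(u)=\frac1{2\pi}\sech\frac u2$ and
$$\varpi(u)=\Big(2\cosh\frac u2\Big)^{-2H}\le e^{-H|u|},\qquad V=-p*\log\beta,\qquad M=p*(\beta\varpi).$$

\begin{lemma}\label{lem_two}
For $v\in\R$, we have $(2\cosh\frac v4)^{-4H}e^{-V(v)}\le M(v)\min\big(1,\frac12+CV(v)^{-1/3}\big)$.
\end{lemma}
\begin{proof}
Put $s=e^{u/2}$ and $y=e^{v/2}$. Then $\beta(u)=\prod_j\big(\frac{s^2-s_j^2}{s^2+s_j^2}\big)^2$ for some $s_j>0$. The measure $p(v-u)du$ becomes $P(ds)=\frac{2y\,ds}{\pi(s^2+y^2)}$ on $\R_+$, which is the folded Poisson kernel of the right half-plane at $y$. On this half-plane, consider the bounded function
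$$\Phi(z)=\frac{z^H}{(1+z)^{2H}}\prod_j\frac{z^2+s_j^2}{(z+s_j)^2}.$$
We have $|\Phi(is)|^2=\beta(u)\varpi(u)$ and $\Phi(is)=\pm|\Phi(is)|e^{-i\theta(s)}$, where
$$\theta(s)=-\frac{\pi H}2+2H\arctan s+2\sum_j\arctan\frac s{s_j}.$$
The Poisson formula for the logarithm of the modulus of each factor gives
$$V(v)=2\sum_j\log\Big(1+\frac{2ys_j}{y^2+s_j^2}\Big)\le2y\theta'(y),\qquad \Phi(y)^2=\Big(2\cosh\frac v4\Big)^{-4H}e^{-V(v)}.$$
The Poisson formula for $\Phi$ and the Cauchy--Schwarz inequality give
$$\Phi(y)^2=\Big(\int\re\Phi(is)P(ds)\Big)^2\le M(v)\int\cos^2\theta\,dP.$$
It remains to bound $\int\cos2\theta\,dP$ when $k:=V(v)^{1/3}\ge1$. The function $\theta'$ is decreasing and $\theta'(ky)\ge\theta'(y)/k^2\ge k/(2y)$. By van der Corput's lemma, $|\int_0^s\cos2\theta|\le Cy/k$ for $s\le ky$. The density of $P$ is decreasing and at most $1/y$, and $P([ky,\infty))\le1/k$. Hence $|\int\cos2\theta\,dP|\le C/k$.
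\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_low}]
Suppose that $\|\Delta_n\|_{L^2(0,1/n)}\le\vartheta\eps_n$ along a subsequence, for some $\vartheta\in(0,1)$. We put $\xi=\pi RT/(2\ell)$, so that $|\log\xi|\le C\log n$, and $u_2=\ell^{1/3}$, $I=[u_2,\Lambda-u_2]$. The function $V$ is even and nonnegative, and $\beta$ has $2n+3$ factors. Thus~\eqref{green} gives
\begin{equation}\label{total}
\int_0^{u_2}V+\int_IV\le\pi^2\Big(n+\frac32\Big)=\frac{\ell^2}{2H}+O(1).
\end{equation}

By Lemma~\ref{lem_lowfreq} and Jensen's inequality for $p(v-u)du$, we have for $v\ge0$
$$V(v)\ge\ell+RT'(p*\sech)(v)-C(\log n+v).$$
The function $p*\sech$ decays exponentially and has integral $\pi/2$ on $\R_+$. Since $R\le Cn$, we get
\begin{equation}\label{part1}
\int_0^{u_2}V\ge\ell u_2+\ell\xi-o(\ell).
\end{equation}

Next, $\int_IM=\int_0^\infty\beta\varpi\chi$, where $\chi(u)=\int_{I\cup(-I)}p(v-u)dv\le1$. On $[0,u_1]\cup[\Lambda,\infty)$, we have $\chi\le Ce^{-u_2/3}$. The integral of $\beta\varpi$ over this set is at most $n^Ce^{-\ell}$, by Lemma~\ref{lem_lowfreq} and $\beta\le1$. This set is therefore negligible, and Lemma~\ref{lem_highfreq} with~\eqref{eps} gives
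\begin{equation}\label{mean}
\frac1{|I|}\int_IM\le(1+o(1))\,2\vartheta(e\xi)^He^{-\ell}.
\end{equation}
By Markov's inequality, $M\le n^Ce^{-\ell}$ on $I$ outside a set of measure $O(\ell/n)$. Where this holds, Lemma~\ref{lem_two} gives $V(v)\ge\ell-Hv-C\log n\ge Hu_2-C\log n\to\infty$, so the minimum in that lemma is $\frac12+o(1)$. We now take logarithms in Lemma~\ref{lem_two} and integrate over $I$. Jensen's inequality and~\eqref{mean} yield
\begin{equation}\label{part2}
\int_IV\ge\int_I\Big(\log\frac2{M(v)}-Hv\Big)dv-o(\ell)\ge\int_I(\ell-Hv)dv-\ell(1+\log\xi)-\frac\ell H\log\vartheta-o(\ell).
\end{equation}
Since $\ell u_2+\int_I(\ell-Hv)dv=\ell^2/(2H)$, inserting~\eqref{part1} and~\eqref{part2} in~\eqref{total} leads to
$$(\xi-1-\log\xi)+H^{-1}\log(1/\vartheta)\le o(1).$$
The first term is nonnegative and the second one is a positive constant, which is a contradiction.
\end{proof}

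Propositions~\ref{prop_up} and~\ref{prop_low} together give the exact asymptotics for the kernel.

\begin{theorem}\label{thm_kernel}
Assume~\eqref{H1}. As $n\to\infty$,
$$\inf_{\hat G\in\cE_n}\|G-\hat G\|_{L^2(0,T)}\sim\inf_{\hat G\in\cE_n^+}\|G-\hat G\|_{L^2(0,T)}\sim\eps_n.$$
\end{theorem}

\section{Strong error analysis for the optimal approximation}\label{Sec_Strong}

When $b$ and $\sigma$ are of class $\mathcal C^1$, we define the linear operator $\cK Y=G\star(\nabla\sigma_k(X)Y)_{0\le k\le d}$. By~\eqref{BDG}, $\mathrm{Id}-\cK$ has a bounded inverse for the norm $\sup_t\|Y_t\|_2$. Let $(\tilde W^{kl})_{1\le k,l\le d}$ be independent Brownian motions, independent of $W$, and let $Z$ solve
\begin{equation}\label{Z}
Z_t=(\cK Z)_t+\sum_{k,l=1}^d\int_0^tG(t-s)\nabla\sigma_k(X_s)\sigma_l(X_s)d\tilde W^{kl}_s.
\end{equation}
We define the continuous function $\Sigma$ and the constant $\Gamma_T$ by
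\begin{equation}\label{Gamma}
\Sigma(t)=\E[\|\sigma(X_t)\|^2]+\E[|Z_t|^2],\qquad \Gamma_T=\max_{t\in[0,T]}\Sigma(t)^{1/2}.
\end{equation}

\begin{prop}\label{prop_limit}
Let $b$ and $\sigma$ be Lipschitz and of class $\mathcal C^1$. Let $\hat G_n=G+\delta_nD_n$, where $0<\delta_n\to0$, $(D_n)$ is bounded in $L^2(0,T)$ and $\|D_n\|_{L^2(0,1/n)}=1$. Then $\liminf\err(\hat G_n)/\delta_n\ge\Gamma_T$. If moreover $\|D_n\|_{L^2(1/n,T)}\to0$, then $\err(\hat G_n)/\delta_n\to\Gamma_T$.
\end{prop}
\begin{proof}
\emph{Step 1: linearization.} For $D\in L^2(0,T)$, let $Y^D=D\star\bs(X)$ and $Z^D=(\mathrm{Id}-\cK)^{-1}\cK Y^D$. Let $\hat X^n$ be the solution associated with $\hat G_n$, and $U^n=(\hat X^n-X)/\delta_n$. By Proposition~\ref{prop_stab}, $U^n_t$ is bounded in $L^4$. We have
$$U^n=D_n\star\bs(\hat X^n)+G\star\Big(\int_0^1\nabla\sigma_k(X+r\delta_nU^n)dr\ U^n\Big)_{0\le k\le d}.$$
As $\nabla\sigma_k$ is bounded and continuous, the inner integral tends to $\nabla\sigma_k(X)$ in $L^4$, uniformly in time. Hence $U^n=Y^{D_n}+\cK U^n+o(1)$, that is $U^n=Y^{D_n}+Z^{D_n}+o(1)$, in $L^2$ and uniformly in time.

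We split $D_n=D_n'+D_n''$ with $D_n'=D_n\mathbf 1_{(0,1/n)}$, so that $\|D_n'\|_{L^1}\le n^{-1/2}$. Let $t_n=(t-1/n)_+$. The variable $Y^{D_n''}_t$ is $\mathcal F_{t_n}$-measurable. The processes $Z^D=\cK(Y^D+Z^D)$ are equicontinuous in $L^2$ for bounded $D$, so $Z^{D_n}_t=Z^{D_n}_{t_n}+o(1)$. Up to $O(n^{-1/2})$, $Y^{D_n'}_t$ equals $\int_{t_n}^tD_n'(t-s)\sigma(X_s)dW_s$, which is orthogonal to $L^2(\mathcal F_{t_n})$. Therefore, uniformly in $t$,
$$\E[|U^n_t|^2]\le\E[\|\sigma(X_t)\|^2]+\E\big[|Z_t^{D_n'}+Z_t^{D_n''}+Y_t^{D_n''}|^2\big]+o(1),$$
with equality for $t\ge1/n$. By equicontinuity, both claims follow once we show, for fixed $t$, that
\begin{equation}\label{claims}
\E[|Z_t^{D_n'}|^2]\to\E[|Z_t|^2],\qquad \E\big[Z_t^{D_n'}\cdot(Z_t^{D_n''}+Y_t^{D_n''})\big]\to0.
\end{equation}

\emph{Step 2: reduction to iterated integrals.} To prove~\eqref{claims}, we may change $Z_t$, $Z^D_t$ and $Y^D_t$ by amounts that are arbitrarily small in $L^2$, uniformly for bounded $D$. First, by~\eqref{BDG}, we may replace $G$ in $\cK$ and in~\eqref{Z} by a fixed sum of exponentials, leaving $X$ unchanged. As in~\eqref{lift}, we then have $Z^D=\Pi\mathbf Z$, where $\Pi$ is a constant matrix and
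$$d\mathbf Z_s=\sum_{k=0}^d(A^k_s\mathbf Z_s+E^k_sY^D_s)dW^k_s,\qquad \mathbf Z_0=0.$$
Here $A^k$ and $E^k$ are bounded adapted matrices, continuous in probability, that do not depend on $D$. The fundamental matrix $\Psi$ of this linear SDE and its inverse have moments of all orders. Set $J=\Pi\Psi_t$, $a^0=\Psi^{-1}(E^0-\sum_{k\ge1}A^kE^k)$, and $a^k=\Psi^{-1}E^k$ for $k\ge1$. Variation of constants gives
$$Z^D_t=J\sum_{k=0}^d\int_0^ta^k_sY^D_sdW^k_s,\qquad Z_t=J\sum_{k,l=1}^d\int_0^ta^k_s\sigma_l(X_s)d\tilde W^{kl}_s.$$
Second, we approximate $J$ in $L^4$ by a bounded variable. We also approximate $a^k$ and $\sigma_l(X)$, in $L^8$ and uniformly in time, by bounded adapted step processes with values $a^k_i$ and $\sigma_{l,i}$ on the successive intervals $I_i$ of a partition of $[0,t]$. By H\"older's inequality and~\eqref{BDG}, we are reduced to
\begin{gather*}
Z^D_t=\sum_{j\le i}\sum_{k,l=0}^dJa^k_i\sigma_{l,j}Q^{kl}_{ij}(D),\qquad Q^{kl}_{ij}(D)=\int_{I_i}\int_{I_j\cap[0,s]}D(s-r)dW^l_rdW^k_s,\\
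Y^D_t=\sum_j\sum_{l=0}^d\sigma_{l,j}\int_{I_j}D(t-r)dW^l_r,\qquad Z_t=\sum_i\sum_{k,l=1}^dJa^k_i\sigma_{l,i}\int_{I_i}d\tilde W^{kl}_s,
\end{gather*}
where all the coefficients are bounded functionals of $W$ that do not depend on $n$.

\emph{Step 3: passage to the limit.} If $kl=0$ or $j<i$, then $\|Q^{kl}_{ij}(D_n')\|_2\le Cn^{-1/2}$. The remaining variables $Q^{kl}_{ii}(D_n')$ are pairwise orthogonal, and their variances tend to $|I_i|$. Each one is a double Wiener integral $\mathbf I_2(f_n)$, where $f_n$ is bounded in $L^2$, supported in $\{|s-r|\le1/n\}$, and of operator norm at most $\|D_n'\|_{L^1}\to0$. For $q\le2$ and symmetric kernels $g_n$ bounded in $L^2$, the product formula \cite[Proposition 1.1.3]{Nu} reads
$$\mathbf I_2(f_n)\mathbf I_q(g_n)-\E[\mathbf I_2(f_n)\mathbf I_q(g_n)]=\mathbf I_{q+2}(f_n\otimes g_n)+2q\,\mathbf I_q(f_n\otimes_1g_n).$$
The first term on the right tends weakly to $0$ in $L^2(\Omega)$ because of the support of $f_n$. The second one tends to $0$ in norm because of its operator norm. Hence, for any fixed bounded $\Xi$,
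$$\E[\Xi\,\mathbf I_2(f_n)\mathbf I_q(g_n)]=\E[\Xi]\,\E[\mathbf I_2(f_n)\mathbf I_q(g_n)]+o(1).$$
This gives the first limit in~\eqref{claims}, since $\tilde W$ is independent of $W$. It also gives the second one. Indeed, every integral above that involves $D_n''$ is orthogonal to $\mathbf I_2(f_n)$: either it has order at most $1$, or its kernel is supported in $\{|s-r|\ge1/n\}$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm_main}
Assume~\eqref{H1}, and let $b$ and $\sigma$ be Lipschitz with $\sigma(x_0)\ne0$. There are $c,C>0$ such that, for $n$ large,
$$c\,\eps_n\le\inf_{\hat G\in\cE_n}\err(\hat G)\le\inf_{\hat G\in\cE_n^+}\err(\hat G)\le C\eps_n.$$
If moreover $b$ and $\sigma$ are of class $\mathcal C^1$, then both infima are equivalent to $\Gamma_T\,\eps_n$ as $n\to\infty$.
\end{theorem}
\begin{proof}
The first statement follows from Theorem~\ref{thm_kernel} and Proposition~\ref{prop_stab}. For the second one, let $\hat G_n\in\cE_n$ be any sequence with $\err(\hat G_n)=O(\eps_n)$, and put $\Delta_n=\hat G_n-G$ and $\delta_n=\|\Delta_n\|_{L^2(0,1/n)}$. Proposition~\ref{prop_stab} gives $\|\Delta_n\|_{L^2(0,T)}=O(\eps_n)$, and Proposition~\ref{prop_low} then gives $\delta_n\ge(1-o(1))\eps_n$. Proposition~\ref{prop_limit} thus applies to $D_n=\Delta_n/\delta_n$ and yields $\err(\hat G_n)\ge(\Gamma_T-o(1))\eps_n$.

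For the kernels of Proposition~\ref{prop_up}, we have in addition $\|\Delta_n\|_{L^2(0,T)}\le(1+o(1))\eps_n$. This forces $\delta_n\sim\eps_n$ and $\|D_n\|_{L^2(1/n,T)}\to0$, so $\err(\hat G_n)\sim\Gamma_T\eps_n$.
\end{proof}

\begin{remark}
The kernels of Proposition~\ref{prop_up} do not depend on $x_0$, $b$ or $\sigma$, so a single sequence is asymptotically optimal for all these equations. Its exponents come from the $n$-dimensional minimization in Lemma~\ref{lem_quad} and are not given in closed form. Some condition such as $\sigma(x_0)\ne0$ is needed, since $\hat X=X=x_0$ when $b(x_0)=0$ and $\sigma(x_0)=0$.
\end{remark}

\section{Consequences for rough kernels and matrix kernels}\label{Sec_More}

The rough kernel corresponds to $\lambda(d\rho)=\pi^{-1}\cos(\pi H)\rho^{-H-1/2}d\rho$, and multiplying it by $e^{-at}$ translates this measure. We thus get the following statement.

\begin{corollary}
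Let $G(t)=e^{-at}t^{H-1/2}/\Gamma(H+1/2)$ with $H\in(0,1/2)$ and $a\ge0$. Then Theorems~\ref{thm_kernel} and~\ref{thm_main} hold with
$$\eps_n=\frac{2\cos(\pi H)}{\sqrt{\pi H}}\,(\pi eT)^H\,(2\pi^2Hn)^{\frac14-\frac H2}\,e^{-\pi\sqrt{2Hn}}.$$
In particular, if $\sigma(x_0)\ne0$, the smallest number of factors that gives a strong error at most $\epsilon$ is equivalent to $\log^2(1/\epsilon)/(2\pi^2H)$ as $\epsilon\to0$.
\end{corollary}

Asymptotically, this is more than $17$ times fewer factors than the bound of~\cite{BB1} requires. For the Riemann--Liouville process ($d=1$, $a=0$, $b=0$, $\sigma=1$), which drives the rough Bergomi model, we have $\Gamma_T=1$.

We end with the general setting of~\cite{AK}. There, the drift and the noise in~\eqref{SVE} have respective kernels $G_j(t)=\int_{\R_+}e^{-\rho t}M_j(\rho)\lambda(d\rho)$, $j=1,2$, with $M_j:\R_+\to\cM_d(\R)$. Polynomial rates are obtained in~\cite{AK} when the $M_j$ are Lipschitz or smooth. The next result needs no regularity. We do not claim that its rate is optimal.

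\begin{prop}
Assume~\eqref{H1}, and let $M_1,M_2$ be bounded and measurable. There are $\rho_1,\dots,\rho_n>0$, depending only on $(H,T,n)$, and matrices $\alpha_{j,i}$, such that the solution $\hat X$ associated with the kernels $\hat G_j(t)=\sum_{i=1}^n\alpha_{j,i}e^{-\rho_it}$ satisfies
$$\sup_{t\in[0,T]}\E[|\hat X_t-X_t|^2]^{1/2}\le Cn^{\frac14-\frac H2}e^{-\pi\sqrt{Hn}}.$$
\end{prop}
\begin{proof}
Let $B$ be the product of Lemma~\ref{lem_trial} built with $2H$ in place of $H$. Its parameters are $\ell'=2\pi\sqrt{Hn}$ and $L'=\ell'/(2H)+O(1)$. We take $R=(\ell'-\sqrt{\ell'})/(\pi T)$ and $\rho_i=\rho(a_i)$. We define $\hat G_j$ entrywise as the orthogonal projection of $G_j$ on the span of the $e^{-\rho_it}$ in $L^2(0,T)$.

Let $f$ be an entry of $G_j-\hat G_j$. Its Laplace transform $F$ vanishes at the $\rho_i$, so $\tilde F/B\in\cH^2$ has the same norm as $\tilde F$. By~\eqref{CS} and Lemma~\ref{lem_quad}(1),
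$$\|F\|^2=\int_0^Tf^2\le C\int|F|d\lambda=C\int|\tilde F|d\mu\le C\|F\|\big(\cI(|B|\mu)/R\big)^{1/2}.$$
Taking the square root of~\eqref{Bsq} and arguing as for Proposition~\ref{prop_up}, we get $\cI(|B|\mu)/R\le CL'R^{-2H}e^{-2HL'}\le Cn^{1/2-H}e^{-\ell'}$. We conclude by Proposition~\ref{prop_stab}(1), whose proof is unchanged for two matrix kernels.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AE} E.~Abi Jaber and O.~El Euch. Multifactor approximation of rough volatility models. \emph{SIAM J. Financial Math.}, 10:309--349, 2019.
\bibitem{AK} A.~Alfonsi and A.~Kebaier. Approximation of stochastic Volterra equations with kernels of completely monotone type. \emph{Math. Comp.}, 93, 2024. arXiv:2102.13505.
\bibitem{AZ} G.~Alpan and M.~Zinchenko. On the Widom factors for $L_p$ extremal polynomials. \emph{J. Approx. Theory}, 259, 2020.
\bibitem{An} J.-E.~Andersson. Optimal quadrature of $H^p$ functions. \emph{Math. Z.}, 172:55--62, 1980.
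\bibitem{AB} J.-E.~Andersson and B.~D.~Bojanov. A note on the optimal quadrature in $H^p$. \emph{Numer. Math.}, 44:301--308, 1984.
\bibitem{BB1} C.~Bayer and S.~Breneis. Markovian approximations of stochastic Volterra equations with the fractional kernel. \emph{Quant. Finance}, 23, 2023. arXiv:2108.05048.
\bibitem{BB2} C.~Bayer and S.~Breneis. Weak Markovian approximations of rough Heston. arXiv:2309.07023.
\bibitem{CC} P.~Carmona and L.~Coutin. Fractional Brownian motion and the Markov property. \emph{Electron. Comm. Probab.}, 3:95--107, 1998.
\bibitem{CKP} N.~Corneille, K.~Kirchner and P.~Pezzoli Frigerio. Convergence in H\"older norms for Markovian approximations of stochastic Volterra equations. arXiv:2609.17472.
\bibitem{FU} M.~Fukasawa and T.~Ugai. Limit distributions for the discretization error of stochastic Volterra equations. arXiv:2112.06471.
\bibitem{Ha} P.~Harms. Strong convergence rates for Markovian representations of fractional processes. \emph{Discrete Contin. Dyn. Syst. Ser. B}, 26, 2021.
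\bibitem{Ko} P.~Koosis. \emph{The Logarithmic Integral II}. Cambridge University Press, 1992.
\bibitem{Nu} D.~Nualart. \emph{The Malliavin Calculus and Related Topics}. Springer, second edition, 2006.
\bibitem{NS} D.~Nualart and B.~Saikia. Error distribution of the Euler approximation scheme for stochastic Volterra equations. arXiv:2203.02460.
\bibitem{So} Y.~Song. The cost of long memory: state, context, and stability complexity in sequence models. arXiv:2610.08816.
\bibitem{St} H.~Stahl. Best uniform rational approximation of $x^\alpha$ on $[0,1]$. \emph{Acta Math.}, 190:241--306, 2003.
\bibitem{TNW} L.~N.~Trefethen, Y.~Nakatsukasa and J.~A.~C.~Weideman. Exponential node clustering at singularities for rational approximation, quadrature, and PDEs. arXiv:2007.11828.
\end{thebibliography}
\end{document}
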